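\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dvol}{dvol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bcp}{\mathbb{CP}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title{Volume minimising Lagrangian tori and action-angle coordinates}
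\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask when a minimal Lagrangian torus has the least volume in its Hamiltonian isotopy class. We give a criterion, valid in all dimensions, which uses only the Floer theory of the torus and the metric near it. There are two applications. (1) Every toric Fano manifold has a toric K\"ahler metric of positive Ricci curvature whose minimal orbit is the unique volume minimiser in its class. (2) For every $n\geq 600$ there is an open set of Fano hypersurfaces in $\bcp^{n+1}$ whose K\"ahler--Einstein metric has such a torus. These metrics have no Killing fields.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context}
On a compact toric K\"ahler manifold, the volume of the torus orbits is proportional to a function $V$ on the moment polytope. The minimal Lagrangian orbits lie over the interior critical points of $V$. Oliveira and Sena-Dias \cite{OS} showed that positive Ricci curvature forces such an orbit to be unique and to have index at least $n$. They also asked how far stability can be read from the ambient geometry.

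The variations responsible for this index bound move the torus to neighbouring orbits, and are not Hamiltonian. Following Oh \cite{Oh1,Oh2}, the natural problem is to compare a Lagrangian with its Hamiltonian images. We call $L$ \emph{minimising} if $\Vol(\phi(L))\geq\Vol(L)$ for every Hamiltonian diffeomorphism $\phi$. We call it \emph{uniquely minimising} if, in addition, equality forces $\phi(L)=L$. Oh conjectured that the Clifford torus in $\bcp^n$ is minimising.

Few minimising Lagrangians are known in positive curvature. Kleiner and Oh \cite{Oh1} treated $\mathbb{RP}^n\subset\bcp^n$, by combining a lower bound on Lagrangian intersections with a Crofton formula. Iriyeh, Ono and Sakai \cite{IOS} did the same for the product of equators in $\bcp^1\times\bcp^1$. For the Clifford torus this method gives only a non-sharp bound, due to Goldstein \cite{G}. Luo, Ma and Yin \cite{LMY} have recently given a proof of Oh's conjecture for $n=2$, using the conformal geometry of surfaces. In the other direction, almost no orbit in $\bcp^n$ is minimising when $n\geq3$, although all are Hamiltonian stable \cite{IO}.

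All these positive results integrate over a transitive isometry group. To our knowledge, the literature contains no minimising torus in a compact K\"ahler manifold with $\Ric>0$ of complex dimension at least three. Here we find such tori, and we need no isometry group to do so.

\subsection{Summary of main results}
The symplectic input is the following property.

\begin{definition}
A Lagrangian $n$-torus $L$ is an \emph{Arnold torus} if $\#(L\cap\phi(L))\geq2^n$ for every Hamiltonian diffeomorphism $\phi$ such that the intersection is transverse.
\end{definition}

The monotone fibre of a toric Fano manifold is an example. Put $\bbT^n=\bbR^n/2\pi\bbZ^n$. In action-angle coordinates $(x,\theta)\in\bbR^n\times\bbT^n$, a toric K\"ahler structure is described by a symplectic potential $u(x)$:
\begin{equation}\label{eq:toric}
\omega=\sum dx_j\wedge d\theta_j,\qquad g=\sum\big(u_{jk}\,dx_jdx_k+u^{jk}\,d\theta_jd\theta_k\big),\qquad V=(\det\Hess u)^{-1/2}.
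\end{equation}
The orbit over $x$ has volume $(2\pi)^nV(x)$.

\begin{theorem}[Local criterion for global minimisation]\label{thm:criterion}
Let $(M,\omega)$ be a closed symplectic manifold with a Riemannian metric $g$, and let $L\subset M$ be an Arnold torus. Suppose that $L=\{x=0\}$ in action-angle coordinates defined on a neighbourhood of $\Pi\times\bbT^n$, where $\Pi=\prod_j[-\epsilon_j,\epsilon_j]$, and that $g$ has the form \eqref{eq:toric} there. If
\begin{equation}\label{eq:criterion}
\Hess u\geq\diag\Big(\frac2{\epsilon_1},\dots,\frac2{\epsilon_n}\Big)\qquad\text{and}\qquad V(x)\geq V(0)\exp\Big(-\sum_j\frac{x_j^2}{2\epsilon_j^2}\Big)
\end{equation}
on $\Pi$, then $L$ is uniquely minimising.
\end{theorem}

The first inequality says that the orbits are short compared with the width of the box. The second says that $L$ is minimal and that $V$ does not decay too quickly. It plays the role of an upper Ricci bound, since $\Ric(\partial_{x_j},\partial_{x_k})=-\partial_j\partial_k\log V$ at a critical point of $V$ \cite{OS}. The constants are independent of $n$. Nothing is assumed about the metric outside the box, and competitors may go anywhere in $M$.

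\begin{theorem}[Positive Ricci curvature]\label{thm:ricci}
Let $(M,\omega,\mu)$ be a compact toric manifold with $c_1(M)>0$, and let $L$ be a fibre of $\mu$ which is an Arnold torus. Then there is a compatible toric K\"ahler metric with $\Ric>0$ for which $L$ is the minimal orbit and is uniquely minimising. In particular, this holds for the monotone fibre of every toric Fano manifold.
\end{theorem}

For these metrics $L$ is both the largest torus orbit and the smallest member of its Hamiltonian isotopy class.

A strict form of the criterion survives perturbations of the metric which destroy the symmetry (Theorem \ref{thm:open}). This leads to our main application.

\begin{theorem}[K\"ahler--Einstein manifolds]\label{thm:KE}
For every $n\geq600$ there is a non-empty open set, in the analytic topology, of smooth hypersurfaces $X\subset\bcp^{n+1}$ of degree $n+1$ with the following property. The Fano manifold $X$ has a K\"ahler--Einstein metric, and it contains an embedded null-homologous minimal Lagrangian torus $L$ which is uniquely minimising. More precisely, there is $c>0$ such that
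\begin{equation}\label{eq:gap}
\Vol(L')\geq\Vol(L)+c\int_{L'}\dist(\cdot,L)^2\dvol
\end{equation}
for every $L'$ Hamiltonian isotopic to $L$.
\end{theorem}

These manifolds have finite automorphism group and their metrics are not explicit. So the property that Oh predicted for the Clifford torus holds on open subsets of moduli spaces of positive K\"ahler--Einstein manifolds.

\begin{remark}
We do not settle Oh's conjecture for the Fubini--Study metric when $n\geq3$. That metric cannot satisfy \eqref{eq:criterion}, because the unitary images of the Clifford torus all have the same volume. The number $600$ has not been optimised.
\end{remark}

The strategy of counting intersections is that of Kleiner and Oh. In place of isometric images of $L$ we use a family of trigonometric graphs over it. Local families of Lagrangians were used by \c{C}ineli, Ginzburg and G\"urel \cite{CGG} to prove semicontinuity of volume. The point here is that our family gives an inequality which is exact on $L$ and can be compared pointwise with the metric.

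\subsection{Organisation}
Section 2 collects what we need about volume and Floer theory. Section 3 proves a Crofton inequality. Section 4 deduces Theorem \ref{thm:criterion} and its perturbed form. Theorems \ref{thm:ricci} and \ref{thm:KE} are proved in Sections 5 and 6.

\section{Volume and intersections of Lagrangian tori}

\subsection{Volume in action-angle coordinates}
For a positive definite symmetric matrix $\Sigma$, set
$$\Omega_\Sigma=\bigwedge_{j=1}^n\Big(d\theta_j+i\sum_k\Sigma_{jk}\,dx_k\Big).$$
We regard $\Sigma$ as a quadratic form in $x$. The density $|\Omega_\Sigma|$ is then unchanged by $GL(n,\bbZ)$ changes of action-angle coordinates.

For the metric \eqref{eq:toric}, the form $\Omega_{\Hess u}$ has pure type. Its modulus on Lagrangian planes is therefore a multiple of the volume density, with a factor depending only on the point. Evaluating on the \emph{horizontal} plane $\{dx=0\}$ gives
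\begin{equation}\label{eq:vol}
\dvol=V\,|\Omega_{\Hess u}|\qquad\text{on Lagrangian planes.}
\end{equation}
A dense set of Lagrangian planes have the form $\{dx=S\,d\theta\}$ with $S$ symmetric. On such a plane
\begin{equation}\label{eq:det}
|\Omega_\Sigma|=|\det(1+i\Sigma S)|\,|d\theta|=\prod_j(1+s_j^2)^{1/2}\,|d\theta|,
\end{equation}
where $d\theta=d\theta_1\wedge\dots\wedge d\theta_n$ and the $s_j$ are the eigenvalues of $\Sigma^{1/2}S\Sigma^{1/2}$.

\begin{lemma}\label{lem:mono}
If $\Sigma'\geq\lambda\Sigma$ with $\lambda\geq1$, then on every Lagrangian plane
$$|\Omega_{\Sigma'}|\geq|\Omega_\Sigma|\prod_j\big(1+(\lambda^2-1)\sin^2\alpha_j\big)^{1/2}.$$
Here the $\alpha_j$ are its principal angles with the horizontal plane, measured in the flat metric with $\Hess u=\Sigma$.
\end{lemma}
\begin{proof}
Write $(\lambda\Sigma)^{1/2}=C\Sigma'^{1/2}$, so that $\|C\|\leq1$. Then $\lambda\Sigma^{1/2}S\Sigma^{1/2}=C(\Sigma'^{1/2}S\Sigma'^{1/2})C^t$. Hence the singular values of $\Sigma'^{1/2}S\Sigma'^{1/2}$ dominate the numbers $\lambda|s_j|=\lambda\tan\alpha_j$. Now use \eqref{eq:det} and continuity.
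\end{proof}

\subsection{Arnold tori}
Let $L$ be a monotone Lagrangian torus in a closed symplectic manifold. Choose a generic compatible almost complex structure and a generic point of $L$. Consider the holomorphic discs of Maslov index two whose boundary lies on $L$ and passes through that point. Let $\mathcal B(L)\subset H_1(L;\bbZ)$ be the finite set of classes which occur as the boundary of an odd number of them.

The set $\mathcal B(L)$ is independent of the choices. It is preserved by symplectomorphisms which preserve $L$, and it is constant in smooth families of monotone pairs $(\omega,L)$. We use two standard facts.

\begin{proposition}\label{prop:floer}
\textup{(a)} If $\sum_{\gamma\in\mathcal B(L)}\gamma=0$, then $L$ is an Arnold torus.

\textup{(b)} The monotone fibre of a monotone toric manifold is an Arnold torus.
\end{proposition}

Indeed, the Floer homology of a monotone torus with a rank one local system has rank $2^n$ when the local system is a critical point of the disc potential \cite{BC1,BC2}. In (a), the trivial local system over $\bbZ/2$ is critical. In (b), the potential is $\sum z^{\nu_i}$, where the $\nu_i$ are the normals to the facets \cite{CO}. This function attains a minimum on $(\bbR_{>0})^n$, which is a critical point.

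\section{A Crofton inequality}

We begin with linear algebra. For $n=2$, an estimate of this kind underlies \cite{IOS}.

\begin{lemma}\label{lem:phases}
Let $\zeta_1,\dots,\zeta_n$ be complex valued linear forms on a real vector space of dimension $n$. If $\sum\zeta_j\wedge\bar\zeta_j=0$, then
$$\int_{[0,2\pi]^n}\Big|\bigwedge_j\re(e^{it_j}\zeta_j)\Big|\,dt\leq4^n\,|\zeta_1\wedge\dots\wedge\zeta_n|.$$
\end{lemma}
\begin{proof}
Put $a=\zeta_1\wedge\zeta_2\wedge\dots\wedge\zeta_n$ and $b=\bar\zeta_1\wedge\zeta_2\wedge\dots\wedge\zeta_n$. We first show that $|b|\leq|a|$. By hypothesis, the form $\sum\zeta_j\otimes\bar\zeta_j$ is real and symmetric. If it is degenerate, the $\zeta_j$ have a common kernel and $a=b=0$. Otherwise, the matrix of the $\zeta_j$ in an orthonormal basis is unitary. In this basis $|a|=1$, while $|b|\leq1$ by Hadamard's inequality.

We now use induction on $n$, the case $n=0$ being trivial. Fix $t_1$ and put $\xi=\re(e^{it_1}\zeta_1)$. On $\ker\xi$ the form $\zeta_1$ takes values in a real line, so $\zeta_1\wedge\bar\zeta_1$ vanishes there. If $\xi\neq0$, the inductive hypothesis therefore applies to $\zeta_2,\dots,\zeta_n$ on $\ker\xi$. It bounds the integral over $t_2,\dots,t_n$ by
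$$4^{n-1}|\xi\wedge\zeta_2\wedge\dots\wedge\zeta_n|=4^{n-1}\cdot\tfrac12\,|e^{it_1}a+e^{-it_1}b|.$$
This bound is trivially true when $\xi=0$.

The integral of $\frac12|e^{it_1}a+e^{-it_1}b|$ over $t_1$ is a convex, rotation invariant function of $b$. It is therefore at most its value at $b=a$, which is $4|a|$.
\end{proof}

\begin{proposition}\label{prop:crofton}
Suppose that a neighbourhood of $\Pi\times\bbT^n$ is symplectically embedded in $M$, and that $L=\{x=0\}$ is an Arnold torus. Let $\Sigma=\diag(2/\epsilon_j)$. Then every $L'$ Hamiltonian isotopic to $L$ satisfies
$$\int_{L'\cap(\Pi\times\bbT^n)}\prod_j\Big(1-\frac{x_j^2}{\epsilon_j^2}\Big)^{1/2}|\Omega_\Sigma|\geq(2\pi)^n.$$
\end{proposition}
\begin{proof}
For $w$ in the polydisc $D=\{w\in\bbC^n:|w_j|<\epsilon_j\}$, consider the torus
$$\Gamma_w=\{x_j=\re(w_je^{-i\theta_j}),\ j=1,\dots,n\}\subset\Pi\times\bbT^n.$$
It is the graph of an exact one-form. Hence it is Hamiltonian isotopic to $L$, through the tori $\Gamma_{rw}$ with $0\leq r\leq1$.

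Let $I$ be the set of $(p,s)\in L'\times\bbR^n$ such that $p=(x,\theta)$ lies in $\Pi\times\bbT^n$ and $x_j^2+s_j^2<\epsilon_j^2$ for all $j$. Map $I$ to $D$ by $w_j=(x_j+is_j)e^{i\theta_j}$. The fibre over $w$ is in bijection with $L'\cap\Gamma_w$. The area form of the $j$th disc pulls back to
$$(dx_j-s_jd\theta_j)\wedge(ds_j+x_jd\theta_j).$$
As $L'$ has dimension $n$, the Jacobian density of the map is $|\bigwedge_j(dx_j-s_jd\theta_j)|\,ds$.

The forms $dx_j-s_jd\theta_j$ cut out the tangent space of $\Gamma_w$. So $w$ is a regular value exactly when $\Gamma_w$ is transverse to $L'$, and then the fibre has at least $2^n$ points. The volume of $D$ is $\pi^n\prod\epsilon_j^2$. Sard's theorem and the area formula give
\begin{equation}\label{eq:area}
(2\pi)^n\leq\int_{L'\cap(\Pi\times\bbT^n)}F,\qquad F=\prod_j\epsilon_j^{-2}\int_{|s_j|<R_j}\Big|\bigwedge_j(dx_j-s_jd\theta_j)\Big|\,ds,
\end{equation}
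where $R_j=(\epsilon_j^2-x_j^2)^{1/2}$.

It remains to estimate $F$. For real $\alpha\neq0$ and $\beta$,
$$\int_{-R}^R|\beta-s\alpha|\,ds=\begin{cases}R^2|\alpha|+\beta^2/|\alpha|,&|\beta|\leq R|\alpha|,\\ 2R|\beta|,&|\beta|\geq R|\alpha|.\end{cases}$$
Both expressions are at most $R(R^2\alpha^2+4\beta^2)^{1/2}$. So for $R\leq\epsilon$, $\sigma=2/\epsilon$ and all real $\alpha,\beta$,
$$\epsilon^{-2}\int_{-R}^R|\beta-s\alpha|\,ds\leq\frac R\epsilon\,|\alpha+i\sigma\beta|=\frac R{4\epsilon}\int_0^{2\pi}\big|\re\big(e^{it}(\alpha+i\sigma\beta)\big)\big|\,dt.$$
Apply this to one factor of the wedge product at a time, the other factors being fixed real one-forms. With $\sigma_j=2/\epsilon_j$ we obtain
$$F\leq\prod_j\frac{R_j}{4\epsilon_j}\int_{[0,2\pi]^n}\Big|\bigwedge_j\re\big(e^{it_j}(d\theta_j+i\sigma_jdx_j)\big)\Big|\,dt.$$
Since $L'$ is Lagrangian, the forms $\zeta_j=\sigma_j^{-1/2}(d\theta_j+i\sigma_jdx_j)$ satisfy the hypothesis of Lemma \ref{lem:phases} on its tangent spaces. Hence $F\leq\prod_j(R_j/\epsilon_j)\,|\Omega_\Sigma|$, and \eqref{eq:area} gives the result.
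\end{proof}

We shall need to average such inequalities over several choices of coordinates, so we give them a name.

\begin{definition}
Let $K$ be a compact convex neighbourhood of $0\in\bbR^n$, and let $q$ and $\Sigma$ be positive definite quadratic forms. The triple $(K,q,\Sigma)$ is \emph{admissible} if the following holds. Whenever a neighbourhood of $K\times\bbT^n$ is symplectically embedded in a closed manifold so that $L=\{x=0\}$ is an Arnold torus, every $L'$ Hamiltonian isotopic to $L$ satisfies
\begin{equation}\label{eq:admissible}
\int_{L'\cap(K\times\bbT^n)}e^{-q(x)}|\Omega_\Sigma|\geq(2\pi)^n.
\end{equation}
\end{definition}

By Proposition \ref{prop:crofton}, the triple $\big(\Pi,\ \sum x_j^2/(2\epsilon_j^2),\ \diag(2/\epsilon_j)\big)$ is admissible.

\section{From the Crofton inequality to volume minimisation}

\subsection{Toric metrics}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
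By \eqref{eq:vol}, Lemma \ref{lem:mono} and \eqref{eq:criterion}, on $L'\cap(\Pi\times\bbT^n)$ we have
$$\dvol\geq V(x)|\Omega_\Sigma|\geq V(0)\prod_j\Big(1-\frac{x_j^2}{\epsilon_j^2}\Big)^{1/2}|\Omega_\Sigma|.$$
The second inequality is strict where $x\neq0$. Proposition \ref{prop:crofton} gives $\Vol(L')\geq(2\pi)^nV(0)=\Vol(L)$. If equality holds, the open subset $L'\setminus L$ of $L'$ has volume zero. Then $L'\subset L$, and so $L'=L$.
\end{proof}

\begin{example}[Surfaces of revolution]
Positive Ricci curvature and strict Hamiltonian stability do not imply that an Arnold orbit is minimising. Take the boundary of a solid cylinder of radius $1$ and height $2h$. Approximate it by a positively curved sphere of revolution which is symmetric about its equator and almost flat along its side.

The equator has length close to $2\pi$ and is strictly Hamiltonian stable. A closed meridian also bisects the area, so it is Hamiltonian isotopic to the equator. Its length is close to $4+4h$. Thus the equator is not minimising if $h<\frac\pi2-1$. On the other hand, $u''$ and $V$ are close to $1$ along the side, and Theorem \ref{thm:criterion} applies if $h>2$.
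\end{example}

\subsection{Metrics without symmetry}

\begin{theorem}[Perturbed criterion]\label{thm:open}
Let $(K,q,\Sigma)$ be admissible. Let $g_0$ be a toric K\"ahler metric on a neighbourhood $U$ of $K\times\bbT^n$ such that, for some $c_0>0$,
\begin{equation}\label{eq:strict}
\Hess u>\Sigma\qquad\text{and}\qquad\log\frac{V(x)}{V(0)}+q(x)\geq c_0|x|^2\qquad\text{on }K.
\end{equation}
Then $g_0$ has a $C^\infty$ neighbourhood $\mathcal N$, among $\omega$-compatible metrics on $U$, with the following property. Let $U$ be symplectically embedded in a closed manifold $M$, and let $g$ be a metric on $M$ with $g|_U\in\mathcal N$. If $L=\{x=0\}$ is an Arnold torus and is minimal for $g$, then \eqref{eq:gap} holds for some $c>0$ and all $L'$ Hamiltonian isotopic to $L$.
\end{theorem}
\begin{proof}
We first make two symplectic changes of coordinates. By Moser's theorem, a diffeomorphism of $\bbT^n$ turns the volume form of $L$ into $v\,d\theta$, where $v=\Vol(L)/(2\pi)^n$. We apply its cotangent lift.

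Next, since $g$ is compatible with $\omega$, the normal bundle of $L$ is a Lagrangian subbundle. It therefore has the form $\{d\theta=B(\theta)dx\}$ with $B$ symmetric. The time-one flow of the Hamiltonian $\pm\frac12x^tB(\theta)x$ fixes $L$ pointwise and takes $\{d\theta=0\}$ to this subbundle. After applying it, the vectors $\partial_{x_j}$ are normal to $L$.

Both changes tend to the identity near $K\times\bbT^n$ as $g\to g_0$. So $g$ is still close to $g_0$ in the new coordinates.

Let $\mathcal G$ be the compact bundle of Lagrangian planes over $K\times\bbT^n$. Let $Z\subset\mathcal G$ be the submanifold of tangent planes to $L$. Consider the smooth positive function
$$f_g=\frac{\dvol_g}{e^{-q}|\Omega_\Sigma|}:\mathcal G\to\bbR.$$
By compactness, $\Hess u\geq\lambda\Sigma$ on $K$ for some $\lambda>1$. By \eqref{eq:vol}, Lemma \ref{lem:mono} and \eqref{eq:strict}, there is $c_1>0$ with
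\begin{equation}\label{eq:bott}
f_{g_0}\geq V(0)+c_1\dist(\cdot,Z)^2,\qquad f_{g_0}|_Z=V(0).
\end{equation}

We claim that $f_g=v$ and $df_g=0$ along $Z$. The first equality comes from the first change of coordinates. For the second, use coordinates $(x,\theta,S)$ on $\mathcal G$ near $Z$, and compare both densities with $|d\theta|$. The denominator of $f_g$ is $1+O(|x|^2+|S|^2)$. The derivative of the numerator in $S$ vanishes because the $\partial_{x_j}$ are normal to $L$. Its derivative in $x_j$ is the first variation of the volume form of $L$ along the normal field $\partial_{x_j}$. This vanishes because $L$ is minimal, and the claim follows.

The function $f_g$ is $C^2$-close to $f_{g_0}$. We apply Taylor's theorem on a fixed small neighbourhood of $Z$, and use uniform closeness outside it. Together with \eqref{eq:bott} and the claim, this gives
$$f_g\geq v+\tfrac12c_1\dist(\cdot,Z)^2$$
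when $\mathcal N$ is small. Hence, for some $c>0$, on $L'\cap(K\times\bbT^n)$ we have
$$\dvol_g\geq v\,e^{-q}|\Omega_\Sigma|+c\dist(\cdot,L)^2\dvol_g.$$
Decrease $c$ so that $c\dist(\cdot,L)^2\leq1$ on all of $M$. Integrating over $L'$ and using \eqref{eq:admissible} gives \eqref{eq:gap}.
\end{proof}

\section{Toric metrics of positive Ricci curvature}

We prescribe the Ricci form so that $V$ is almost constant on a large ball in logarithmic coordinates. This makes the orbits short. A fixed point argument then places the maximum of $V$ over the given fibre.

\begin{proof}[Proof of Theorem \ref{thm:ricci}]
Let $P$ be the moment polytope, translated so that $L=\mu^{-1}(0)$. Use holomorphic coordinates $y+i\theta$ on the open orbit $(\bbC^*)^n$. An invariant K\"ahler metric in the class $[\omega]$ is given by a convex function $\varphi(y)$ whose gradient is a diffeomorphism onto $\inte P$. Its symplectic potential is the Legendre transform of $\varphi$, and $V^2=\det\Hess\varphi$. Every such metric becomes compatible with $\omega$ after an equivariant diffeomorphism which matches the moment maps.

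\emph{Step 1: prescribing $V$.} Fix an invariant, positively curved Hermitian metric on $K_M^{-1}$. Let $e^{-\psi_0(y)}$ be the norm of the invariant anticanonical section. Then $\Hess\psi_0>0$. Since this section vanishes along every toric divisor, $\psi_0\geq a|y|-b$ for some $a,b>0$.

Let $\psi$ be smooth, with $\Hess\psi>0$ and with $\psi-\psi_0$ equal to a constant outside a compact set. Then $\psi$ also defines a positively curved metric on $K_M^{-1}$. By Yau's theorem \cite{Y}, there is a unique K\"ahler metric in $[\omega]$ having this curvature as its Ricci form. This metric is invariant, has $\Ric>0$, and has $V$ proportional to $e^{-\psi}$.

Let $B$ be the open unit ball. Choose a smooth convex function $\rho\geq0$ with bounded gradient which vanishes exactly on $\bar B$. For $z\in B$ and large $m$, put
$$\chi_{m,z}(y)=\sqrt m\,\rho(y)+m^{-1}\big(1+|y-z|^2\big)^{1/2}.$$
Let $\psi_{m,z}(y)$ be a regularised maximum of $\chi_{m,z}(y/m)$ and $\psi_0(y)-C_m$. Here $C_m$ is independent of $z$, and so large that $\psi_{m,z}(y)=\chi_{m,z}(y/m)$ for $|y|\leq m$. The first of the two functions has gradient $O(m^{-1/2})$, so the second dominates at infinity. Thus $\psi_{m,z}$ is a permitted choice of $\psi$. Let $\varphi_{m,z}$ be the resulting K\"ahler potential. It depends continuously on $z$.

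\emph{Step 2: the limit $m\to\infty$.} Put $\tilde\varphi_{m,z}(y)=m^{-1}\varphi_{m,z}(my)$, normalised to vanish at $0$. Its Monge--Amp\`ere density is proportional to $e^{-2\psi_{m,z}(my)}$. The latter function tends to $1$ in $C^\infty(\bar B)$ and is at most $e^{-2\sqrt m\rho}$. So it tends in $L^1(\bbR^n)$ to the indicator function of $B$, uniformly in $z$.

The convex functions $\tilde\varphi_{m,z}$ are uniformly Lipschitz. The gradient of any subsequential limit transports the uniform probability measure on $B$ to that on $P$. By uniqueness of the Brenier map, they converge on $B$ to a single function $\varphi_\infty$, uniformly in $z$.

As $B$ and $P$ are convex, Caffarelli's theorem \cite{C} shows that $\varphi_\infty$ is smooth and strictly convex in $B$, and that $\nabla\varphi_\infty:B\to\inte P$ is a diffeomorphism. The interior estimates for strictly convex solutions of the Monge--Amp\`ere equation then give convergence in $C^\infty_{loc}(B)$. Hence the Legendre transforms $\tilde u_{m,z}$ converge in $C^\infty_{loc}(\inte P)$ to the Legendre transform $u_\infty$ of $\varphi_\infty$, again uniformly in $z$.

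\emph{Step 3: centring.} Let $B'\subset B$ be a closed ball centred at $\nabla u_\infty(0)$. For large $m$, the continuous map $z\mapsto\nabla\tilde u_{m,z}(0)$ takes $B'$ into itself. Choose a fixed point $z$, which exists by Brouwer's theorem.

Fix a cube $\Pi=[-\epsilon,\epsilon]^n\subset\inte P$. The symplectic potential of our metric is $u=m\tilde u_{m,z}$. On $\Pi$, the function $V$ is proportional to
$$\exp\Big(-m^{-1}\big(1+|\nabla\tilde u_{m,z}(x)-\nabla\tilde u_{m,z}(0)|^2\big)^{1/2}\Big).$$
So $0$ is a critical point of $V$. Moreover, there is $C$ independent of $m$ such that $\Hess u\geq m/C$ and $V(x)\geq V(0)e^{-C|x|^2/m}$ on $\Pi$. For large $m$ this implies \eqref{eq:criterion}, and Theorem \ref{thm:criterion} applies.

There is no other minimal orbit, by \cite[Theorem 1]{OS}. The last assertion of the theorem follows from Proposition \ref{prop:floer}(b).
\end{proof}

\section{K\"ahler--Einstein hypersurfaces}

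Throughout this section $N=n+1>600$. We consider the pencil
$$X_t=\big\{z_0^N=z_1\cdots z_N+t(z_1^N+\dots+z_N^N)\big\}\subset\bcp^N.$$
For small $t\neq0$ the hypersurface $X_t$ is smooth, and so has finite automorphism group. The symmetric group $S_N$ acts on it by permuting $z_1,\dots,z_N$.

\subsection{The toric limit}
The map $[w_1:\dots:w_N]\mapsto[w_1\cdots w_N:w_1^N:\dots:w_N^N]$ identifies $X_0$ with $\bcp^n/\Gamma$. Here $\Gamma$ is the image in $PU(N)$ of the group of diagonal matrices of determinant one whose entries are $N$th roots of unity. No non-trivial element of $\Gamma$ fixes a hyperplane. Hence $X_0$ is a toric $\mathbb Q$-Fano variety, and the Fubini--Study metric descends to a K\"ahler--Einstein orbifold metric $g_0$.

Let $E=\{x\in\bbR^N:\sum x_j=0\}$, with its Euclidean norm. Normalise the metric by $\Ric=g_0$. The moment polytope is $\{x\in E:x_j\geq-1\}$, and
\begin{equation}\label{eq:FS}
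\Hess u=\sum_{j=1}^N\frac{dx_j^2}{2(1+x_j)},\qquad\frac{V(x)}{V(0)}=\prod_{j=1}^N(1+x_j)^{1/2}.
\end{equation}
The orbit $L_0=\{x=0\}$ is the unique orbit of largest volume.

The character lattice $\Lambda\subset E$ of the torus of $X_0$ is generated by the weights
$$k_j=Ne_j-(1,\dots,1)$$
of the functions $z_j/z_0$. These sum to zero, and any $n$ of them form a basis. A non-zero vector $k\in\Lambda$ has two entries which differ by at least $N$. Therefore
\begin{equation}\label{eq:long}
|k|^2\geq N^2/2>2\qquad\text{for }k\in\Lambda\setminus\{0\}.
\end{equation}

\begin{proposition}\label{prop:triple}
Let $K=\{x\in E:|x_j|\leq\frac12\}$ and $\sigma=8\sqrt{N+3}/N$. Then $(K,\,8|x|^2,\,\sigma|x|^2)$ is admissible for the torus of $X_0$, and $g_0$ satisfies \eqref{eq:strict} for this triple.
\end{proposition}
\begin{proof}
Fix an index $l$ and use the basis $\{k_j\}_{j\neq l}$. The corresponding action coordinates are $(x_j-x_l)/N$. Apply Proposition \ref{prop:crofton} with all $\epsilon_j=1/(4N)$. The box is $\{|x_j-x_l|\leq\frac14\}$, which lies in $K$ because $\sum x_j=0$. Also $\sum_j(x_j-x_l)^2=|x|^2+Nx_l^2$. It follows that $(K,8|x|^2,\Sigma_l)$ is admissible, where
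$$\Sigma_l=\sigma_0|x|^2+8x_l^2,\qquad\sigma_0=8/N.$$
Each $\Sigma_l$ has one large eigenvalue, which we remove by averaging over $l$. It suffices to prove that
\begin{equation}\label{eq:average}
\frac1N\sum_l|\Omega_{\Sigma_l}|\leq|\Omega_{\sigma|x|^2}|
\end{equation}
on the planes $\{dx=S\,d\theta\}$, where $S$ is a symmetric endomorphism of $E$.

Let $s_1,\dots,s_n$ be the eigenvalues of $S$. Let $v_l$ be the orthogonal projection of $e_l$ to $E$, so that $|v_l|\leq1$ and $\sum v_lv_l^t=1$. Put $A=iS(1+i\sigma_0S)^{-1}$. The formula for the determinant of a rank one perturbation gives
$$\det(1+i\Sigma_lS)=\det(1+i\sigma_0S)\,(1+8\,v_l^tAv_l).$$
Set $r=\sum_js_j^2/(1+\sigma_0^2s_j^2)$. Then
$$\sum_l\re(v_l^tAv_l)=\re\tr A=\sigma_0r,\qquad\sum_l|v_l^tAv_l|^2\leq\sum_l|Av_l|^2=r.$$
With $\kappa=(16\sigma_0+64)/N$, we deduce that
$$\frac1N\sum_l|\det(1+i\Sigma_lS)|^2\leq(1+\kappa r)\prod_j(1+\sigma_0^2s_j^2)\leq\prod_j\big(1+(\sigma_0^2+\kappa)s_j^2\big).$$
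Since $\sigma_0^2+\kappa=\sigma^2$, the Cauchy--Schwarz inequality and \eqref{eq:det} give \eqref{eq:average}.

Finally, \eqref{eq:FS} shows that $\Hess u\geq\frac13$ on $K$, and $\sigma<\frac13$ for $N\geq600$. As $\log(1+s)\geq s-s^2$ for $|s|\leq\frac12$, we also have $\log(V(x)/V(0))\geq-\frac12|x|^2$ on $K$. This proves \eqref{eq:strict}.
\end{proof}

\subsection{Minimal tori in the smoothing}
Since $X_0$ is K\"ahler--Einstein, it is K-polystable \cite{B}. We use the theorem of Spotti, Sun and Yao \cite[Theorem 1.1]{SSY}. It concerns a $\mathbb Q$-Gorenstein smoothing of a K-polystable $\mathbb Q$-Fano variety whose smooth fibres have discrete automorphism group. It states that the nearby fibres are K\"ahler--Einstein, and that they converge to the central fibre with its K\"ahler--Einstein metric in the Gromov--Hausdorff sense of \cite{DS}.

The limiting metric is unique up to automorphism, so we may take it to be $g_0$. The convergence is smooth on the regular locus. That is, for each relatively compact open subset of $X_0^{reg}$, the Gromov--Hausdorff approximations can be taken to restrict to smooth embeddings into $X_t$, under which $(g_t,J_t,\omega_t)\to(g_0,J_0,\omega_0)$ in $C^\infty$. Here $\Ric(g_t)=g_t$. We leave these embeddings implicit.

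The next lemma is the usual persistence argument for minimal Lagrangians; compare \cite{LP}.

\begin{lemma}\label{lem:exist}
For small $t\neq0$ there is a minimal Lagrangian torus $L_t\subset X_t$, with $L_t\to L_0$ in $C^\infty$. It is the only minimal Lagrangian in a fixed $C^\infty$ neighbourhood of $L_0$. There are action-angle coordinates for $\omega_t$, on a fixed neighbourhood of $K\times\bbT^n$, in which $L_t=\{x=0\}$ and $g_t\to g_0$ in $C^\infty$.
\end{lemma}
\begin{proof}
Work on a neighbourhood of $K\times\bbT^n$ in the open orbit. Choose $(n,0)$-forms for $J_t$ of unit length which converge as $t\to0$. Since $\omega_t$ is the Ricci form, their connection forms give primitives of $\omega_t$, and these converge to a primitive of $\omega_0$. By Moser's argument we may assume that $\omega_t=\omega_0$ on a slightly smaller neighbourhood.

Lagrangians near $L_0$ are now graphs of closed one-forms $\eta$ on $\bbT^n$. Let $h_t(\eta)$ be the mean curvature form of the graph with respect to $g_t$. It is closed, because $g_t$ is K\"ahler--Einstein. So $h_t$ maps closed $C^{2,\alpha}$ forms to closed $C^{0,\alpha}$ forms, and $h_0(0)=0$.

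Up to sign, the derivative of $h_0$ at $0$ is $\Delta-1$, where $\Delta$ is the Hodge Laplacian of the flat torus $L_0$ \cite{Oh1}. By \eqref{eq:FS}, the eigenvalues of $\Delta$ are $|k|^2/2$ for $k\in\Lambda$. By \eqref{eq:long}, none of them equals $1$. The implicit function theorem gives a unique small solution of $h_t(\eta_t)=0$. Elliptic regularity shows that $\eta_t\to0$ in $C^\infty$. The symplectic translation $x\mapsto x-\eta_t(\theta)$ gives the required coordinates.
\end{proof}

\subsection{The Arnold property}
The symmetry of the pencil allows us to avoid computing any holomorphic discs.

\begin{lemma}\label{lem:arnold}
For small $t\neq0$, the torus $L_t$ is monotone and $\sum_{\gamma\in\mathcal B(L_t)}\gamma=0$.
\end{lemma}
\begin{proof}
A minimal Lagrangian in a positive K\"ahler--Einstein manifold is monotone, with a constant determined by the Einstein constant \cite{CG}.

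We first show that $S_N$ preserves $L_t$. It acts by isometries, because the K\"ahler--Einstein metric of $X_t$ is unique. Suppose that some $\tau\in S_N$ moves $L_t$ for a sequence $t\to0$. After passing to a subsequence, $\tau$ converges to an isometry $\tau_0$ of $X_0$, smoothly on the regular locus.

The Killing fields of $X_0$ are the $\Gamma$-invariant elements of $\mathfrak{su}(N)$. These are diagonal, since by \eqref{eq:long} no root $e_i-e_j$ lies in $\Lambda$. So the identity component of the isometry group is the torus. Hence $\tau_0$ permutes the orbits, and it preserves the largest one, $L_0$. Thus the minimal Lagrangians $\tau(L_t)$ converge smoothly to $L_0$. This contradicts the uniqueness in Lemma \ref{lem:exist}.

The action of $S_N$ on $L_t$ is faithful, since a holomorphic automorphism which fixes a Lagrangian pointwise is the identity. The metric of $L_t$ is close to a flat one. So its Albanese map, obtained by integrating harmonic one-forms, is a diffeomorphism onto a torus. This map makes the action affine. The kernel of the action on $H_1(L_t;\bbC)$ therefore consists of translations. It is an abelian normal subgroup of $S_N$, and so is trivial.

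Thus $H_1(L_t;\bbC)$ is a faithful representation of dimension $N-1$. For $N\geq5$, every irreducible representation of $S_N$ has dimension one or at least $N-1$. So ours is irreducible and has no non-zero invariant vector. The set $\mathcal B(L_t)$ is $S_N$-invariant, and its sum must therefore vanish.
\end{proof}

\subsection{Volume minimisation}

\begin{proof}[Proof of Theorem \ref{thm:KE}]
By Proposition \ref{prop:triple}, Theorem \ref{thm:open} provides a neighbourhood $\mathcal N$ of $g_0$, which we take to be open. By Lemma \ref{lem:exist}, for small $t\neq0$ there are coordinates in which $g_t\in\mathcal N$ and the minimal torus $L_t$ is $\{x=0\}$. By Lemma \ref{lem:arnold} and Proposition \ref{prop:floer}(a), $L_t$ is an Arnold torus. So \eqref{eq:gap} holds in $X_t$.

The torus $L_0$ bounds a compact chain in $X_0^{reg}$, namely the preimage of a segment from $0$ to an interior point of a facet. Hence $L_t$ is null-homologous for small $t$.

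Fix such a $t$. Since $X_t$ has no holomorphic vector fields, the implicit function theorem gives K\"ahler--Einstein metrics on all nearby hypersurfaces $X$, depending smoothly on $X$. The construction of Lemma \ref{lem:exist} then gives minimal Lagrangian tori $L\subset X$, also depending smoothly on $X$. In the associated coordinates the metrics still lie in $\mathcal N$.

These tori form a family of monotone pairs, so $\mathcal B(L)=\mathcal B(L_t)$. They are therefore Arnold tori, and Theorem \ref{thm:open} applies to each of them.
\end{proof}

We end with two questions left open by these results.

\begin{question}
Does Theorem \ref{thm:KE} hold for all $n\geq2$, and in particular for cubic surfaces near $z_0^3=z_1z_2z_3$?
\end{question}

\begin{question}
Start the normalised K\"ahler--Ricci flow on $\bcp^n$ at a metric given by Theorem \ref{thm:ricci}. Is the least volume in the Hamiltonian class of the Clifford torus attained by that orbit at all later times? A positive answer would imply Oh's conjecture.
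\end{question}

\end{document}
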